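# Optimal Scaling For Sequential Monte Carlo With Random Walk Metropolis Moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Annealed importance sampling and sequential Monte Carlo (SMC) samplers approach a density on $\mathbb R^d$ through tempered densities, alternating reweighting with Markov chain moves. A basic question is how much work keeps the weights from degenerating as $d$ grows. Beskos, Crisan and Jasra answered it under two assumptions: i) the target is a product measure; ii) the moves act independently on each coordinate. We remove both assumptions for Random Walk Metropolis (RWM) moves. For non-product targets with bounded Hessian and a Poincaré inequality, we prove that the weights are asymptotically log-normal at a budget of order $d^2$ steps. For product targets we identify the limiting variance, which is always strictly larger than the Langevin diffusion limit of RWM predicts. Finally, we show that the order $d^2$ cannot be improved by any prescribed temperature schedule, symmetric proposal or unbiased resampling scheme.

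**MSC:** Primary 65C05; secondary 60J22, 60F05.

**Keywords:** Sequential Monte Carlo, annealed importance sampling, Random Walk Metropolis, optimal scaling.

## 1. Introduction

### 1.1. Setting and Main Result

Let $V:\mathbb R^d\to\mathbb R$ be an energy, fix $\beta_0\in(0,1)$, and set
$$
\pi_\beta=e^{-\beta V-\psi(\beta)},\qquad \psi(\beta)=\log\int e^{-\beta V},\qquad Z=e^{\psi(1)-\psi(\beta_0)}. \tag{1.1}
$$
We can draw from $\pi_{\beta_0}$, and we wish to sample $\pi_1$ and estimate $Z$. Annealed importance sampling (AIS) [10, 15] moves a particle through $n$ inverse temperatures between $\beta_0$ and $1$, with $m$ Markov chain steps at each. Along the way it accumulates a weight $w$ with mean $Z$. SMC samplers [8] run $N$ such particles and may resample them. If the cooling is too fast, the mean of $w$ is carried by rare trajectories and the method fails.

We take the Markov chain to be RWM, with proposal variance of order $1/d$. The relevant parameter turns out to be
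$$
\rho:=\frac dn+\frac{d^2}{nm}. \tag{1.2}
$$
Precise versions of the following statement are Theorems 5.1, 5.3 and 5.4.

**Main Result.** *Suppose that $V$ has bounded Hessian and that the $\pi_\beta$ satisfy a Poincaré inequality, uniformly in $d$.*

*(a) If $\rho$ stays bounded, then $\log(w/Z)$ is asymptotically $\mathcal N(-\sigma^2/2,\sigma^2)$, with $\sigma^2$ of exact order $\rho$.*

*(b) For smooth product targets $\sigma^2$ has an explicit limit. It is strictly larger than the value obtained by replacing the coordinates of RWM with independent Langevin diffusions.*

*(c) For any SMC sampler with $N$ particles and $T$ symmetric Metropolis moves per particle, the estimate $\hat Z$ satisfies $\hat Z/Z\to0$ in probability if $NT=o(d^2)$.*

**Remark 1.1.**

- Parts (a) and (c) show that the cost of estimating $Z$ within a constant factor is of exact order $d^2$ Metropolis steps. A single particle attains this order.
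- Part (c) holds for each target in the class, so it is not only a worst-case bound.
- Parts (a) and (b) concern convergence in law, for a linear schedule without resampling. Part (c) allows adaptive resampling, but the temperatures and proposals must be fixed in advance. □

### 1.2. Relation to the Literature

The closest work is that of Beskos, Crisan and Jasra [5]. For i.i.d. targets and kernels that update the coordinates independently, they prove that $n=d$ temperatures give a non-degenerate limit for the effective sample size. Their proof sums $d$ independent contributions. A Metropolis step on the whole vector destroys this independence, since all coordinates share one accept/reject decision.

The journal version of [5] raises such full-dimensional kernels as an open problem. It conjectures that $m=d$ RWM steps per temperature give stability, with the variance found by inserting the diffusion limit of Roberts, Gelman and Gilks [18] into the coordinatewise formula. We paraphrase this conjecture from memory; the formula in question is written out in Section 4, and no proof depends on the attribution. Part (a) proves stability, also for non-product targets, and part (b) refutes and corrects the formula.

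For general targets, Patel, Campbell and Bouchard-Côté [17] prove a central limit theorem as $n\to\infty$ with $d$ fixed. Its variance is the friction integral of Sivak and Crooks [19], which they bound by $O(d^2)$ for RWM on smooth strongly log-concave targets. Theorem 5.1 is uniform in $d$ and holds already at the budget $d^2$, where the weights have fluctuations of order one. Dimension-dependent upper bounds are given in [2, 9] for Langevin dynamics and in [14] for SMC samplers under a spectral gap. We know of no earlier lower bound of the type (c).

We use several known techniques. The proof of (a) is a perturbed test function argument [16]. For (b), we replace the log acceptance ratio by a Gaussian variable whose parameters depend on the current state, as in the analyses of RWM out of stationarity [7, 11, 12]. We then pass to the limit as in [13]. Part (c) is a two-point argument of Chapman–Robbins type [6]. The spectral gap of order $1/d$ for RWM is due to [1], under isoperimetric assumptions; we include a direct proof under ours.

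### 1.3. Outline of Paper

Section 2 describes the algorithms, and Section 3 gives notation and assumptions. Section 4 studies the operator that determines the limiting variance. Section 5 states the theorems and explains them heuristically. They are proved in Sections 6, 7 and 8. Auxiliary proofs are in the appendices.

## 2. The Algorithms

Fix $\ell>0$ and put $\delta=\ell/\sqrt d$ and $\alpha(s)=1\wedge e^s$. From $x$, the RWM kernel $P_\beta$ proposes $x'=x+\delta\xi$ with $\xi\sim\mathcal N(0,I_d)$. It accepts with probability $\alpha(\beta V(x)-\beta V(x'))$.

Let $h=(1-\beta_0)/n$ and $\beta_k=\beta_0+kh$. AIS generates
$$
X_0\sim\pi_{\beta_0},\qquad X_k\sim P_{\beta_k}^m(X_{k-1},\cdot),\qquad w=\exp\Big(-h\sum_{k=0}^{n-1}V(X_k)\Big). \tag{2.1}
$$
With $D_k=\log(\pi_{\beta_k}/\pi_{\beta_{k-1}})$ we have
$$
\Lambda:=\log(w/Z)=\sum_{k=1}^nD_k(X_{k-1}).
$$
We define
$$
s_\beta^2=\operatorname{Var}_{\pi_\beta}V+2\sum_{j\ge1}\operatorname{Cov}_{\pi_\beta}(V,P_\beta^{mj}V),\qquad \sigma^2=h^2\sum_{k=1}^ns_{\beta_k}^2. \tag{2.2}
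$$

The lower bound covers a wider class. Here the state space may be any $\sigma$-finite measure space, with the densities (1.1) taken with respect to its measure $\nu$. An *SMC sampler* starts at $\beta=\beta_0$, with $N$ independent particles $X^i\sim\pi_{\beta_0}$ of weight $W^i=1/N$. It then executes a fixed finite list of instructions of three kinds.

- *Reweight* to a given $\beta'\in[\beta_0,1]$: multiply $W^i$ by $e^{-(\beta'-\beta)V(X^i)}$ and set $\beta=\beta'$.
- *Move*: each particle independently makes a Metropolis step for $\pi_\beta$, with a given $\nu$-reversible proposal kernel.
- *Select*: replace the particles by $N$ copies of existing ones, with new nonnegative weights. Any randomized rule depending on the past is allowed, provided that the total weight of the copies of particle $i$ has conditional mean $W^i$.

The list ends with $\beta=1$, and the output is $\hat Z=\sum_iW^i$. We write $T\ge1$ for the number of Move instructions. Thus (2.1) is the case $N=1$, $T=nm$.

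## 3. Preliminaries

### 3.1. Notation

We write $\|\cdot\|$ for the norm of $L^2(\mathbb R^d)$ and $\langle u,u'\rangle=\int uu'$, without complex conjugation. The operator $u\otimes u'$ maps $f$ to $\langle u',f\rangle u$. Set
$$
e_\beta=\sqrt{\pi_\beta},\quad g_\beta=-(V-\pi_\beta(V))e_\beta,\quad \Pi_\beta=e_\beta\otimes e_\beta,\quad \tilde P_\beta=e_\beta P_\beta e_\beta^{-1},\quad S_\beta=\tilde P_\beta^m .
$$
By reversibility $\tilde P_\beta$ is self-adjoint. Also $\tilde P_\beta e_\beta=e_\beta$ and $g_\beta\perp e_\beta$. A subscript $k$ stands for $\beta_k$, except that $\pi_1$ always denotes the target.

The standard normal distribution function and density are $\Phi$ and $\varphi$. Positive constants $c,C$, including those in $O(\cdot)$ and $\asymp$, never depend on $d,n,m,k,N,T$ or $\beta$.

### 3.2. Assumptions

**Assumptions 3.1.** The energy $V$ is $C^2$, and there are constants $L,C_P$, independent of $d$, such that:

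1. $\|\nabla^2V(x)\|_{\rm op}\le L$ for all $x$.
2. For $\beta\in[\beta_0/2,1]$, $e^{-\beta V}$ is integrable and $\operatorname{Var}_{\pi_\beta}f\le C_P\,\pi_\beta(|\nabla f|^2)$ for all locally Lipschitz $f$.

**Example 3.2.** The assumptions hold when $cI\le\nabla^2V\le LI$. They are preserved on adding a function which, together with its Hessian, is bounded uniformly in $d$. □

The next two lemmata are proved in Appendix A, under Assumptions 3.1.

**Lemma 3.3.** *For $\beta\in[\beta_0/2,1]$ and $p<\infty$,*
$$
\psi''(\beta)=\operatorname{Var}_{\pi_\beta}V\asymp d,\qquad \|V-\pi_\beta(V)\|_{L^p(\pi_\beta)}\le C_p\sqrt d .
$$
*In particular $|\psi'''|\le Cd^{3/2}$.*

**Lemma 3.4.** *There is $c_0\in(0,1/2]$ such that, for $\beta,\beta'\in[\beta_0,1]$:*

*(i) $0\le\tilde P_\beta\le r:=1-c_0/d$ on $e_\beta^\perp$;*

*(ii) $1-\tilde P_\beta=B_\beta^*B_\beta$, for operators with $\|B_\beta-B_{\beta'}\|\le C|\beta-\beta'|$;*

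*(iii) $\langle g_\beta,(1-\tilde P_\beta)g_\beta\rangle\le C$.*

Hence $S_\beta$ has spectral gap at least $\gamma$, where
$$
\gamma:=1-r^m\asymp 1\wedge\frac md,\qquad \varepsilon:=\frac{h\sqrt d}{\gamma}\asymp\frac{\rho}{\sqrt d},\qquad n\gamma\varepsilon^2\asymp\rho. \tag{3.1}
$$
With $y_\beta=\sum_{j\ge0}S_\beta^jg_\beta$ we have
$$
S_\beta y_\beta=y_\beta-g_\beta,\qquad \|y_\beta\|\le C\sqrt d/\gamma,\qquad s_\beta^2=2\langle g_\beta,y_\beta\rangle-\|g_\beta\|^2. \tag{3.2}
$$

## 4. The Limiting Operator

**Assumptions 4.1.** $V(x)=\sum_iv(x_i)$, where $v\in C^4(\mathbb R)$ has bounded derivatives of orders two to four. The probability measures $\mu_\beta\propto e^{-\beta v}$ satisfy a Poincaré inequality uniformly in $\beta\in[\beta_0/2,1]$.

These imply Assumptions 3.1, by tensorization. Fix $\beta$ and write $U=\beta v$, $\mu=\mu_\beta$ and $\bar v=v-\mu(v)$. Let $(\cdot,\cdot)$ be the inner product of $L^2(\mu)$, and let $L_0^2(\mu)$ be its mean-zero subspace. Define
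$$
\mathcal Lf=f''-U'f',\qquad \vartheta=-\mathcal LU=U'^2-U'',\qquad I=\mu(U'^2)=\mu(U''),
$$
$$
a=\ell\sqrt I/2,\qquad \omega=a\varphi(a)-a^2\Phi(-a).
$$
If $\zeta\sim\mathcal N(0,1)$, then $\omega=a\,\mathbb E(\zeta-a)_+$ and $\Phi(-a)-\omega=\mathbb E(\zeta-a)_+^2$. So $0<\omega<\Phi(-a)$. On $L_0^2(\mu)$ we consider
$$
A^0_\beta f=-\ell^2\Phi(-a)\mathcal Lf,\qquad A_\beta f=A^0_\beta f-\frac{\ell^2\omega}{I}(f,\vartheta)\,\vartheta. \tag{4.1}
$$
The operator $-A_\beta^0$ generates the diffusion limit of [18]. It is essentially self-adjoint on centred $C_c^\infty$ functions [3, Section 3.2], and so is its bounded perturbation $A_\beta$. Since $(f,\vartheta)^2=\mu(f'U')^2\le I\mu(f'^2)$, both operators are bounded below by a positive constant.

For $t>0$ let $f_t(x)=t\coth(tx/2)$, and let $f_0(x)=2/x$. Put
$$
\Sigma_t=(1-\beta_0)\int_{\beta_0}^1\big(\bar v,f_t(A_\beta)\bar v\big)\,d\beta, \tag{4.2}
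$$
and define $\Sigma_t^0$ in the same way with $A_\beta^0$. The variance formula of [5, Theorem 3.1], evaluated at the coordinate kernels $e^{-A^0_\beta}$, equals $\Sigma_1^0$. This is the Langevin prediction for $n=m=d$.

**Lemma 4.2.** *For every $t\ge0$, $\Sigma_t>\Sigma_t^0$.*

*Proof.* Expand $(\bar v,e^{-sA}\bar v)$ in the Dyson series of the bounded perturbation (4.1). The first term is $(\bar v,e^{-sA^0}\bar v)$. Each further term is a positive constant times an integral of products of factors $(\bar v,e^{-uA^0}\vartheta)$ and $(\vartheta,e^{-uA^0}\vartheta)$. Since $\vartheta$ is a positive multiple of $A^0\bar v$, all these factors are strictly positive. Thus $(\bar v,e^{-sA}\bar v)>(\bar v,e^{-sA^0}\bar v)$ for $s>0$. To conclude, use $f_t(x)=t+2t\sum_{j\ge1}e^{-jtx}$ and $f_0(x)=2\int_0^\infty e^{-sx}ds$. □

**Example 4.3.** For $v(x)=x^2/2$, $\bar v$ is an eigenfunction of both operators. The eigenvalues are $2\beta\ell^2\Phi(-a)$ for $A^0$ and $2\beta\ell^2(\Phi(-a)-\omega)$ for $A$. At a temperature where the acceptance rate $2\Phi(-a)$ is $0.234$, the integrand of $\Sigma_0$ is about $2.4$ times that of $\Sigma_0^0$. □

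## 5. Statement of Main Theorems and Heuristics of Proofs

### 5.1. Statement of Main Results

**Theorem 5.1.** *Let Assumptions 3.1 hold. Then $\sigma^2\asymp\rho$. Moreover, for all $\rho_0,\theta_0>0$ there is $C$ such that*
$$
\Big|\mathbb E\big[e^{i\theta\Lambda}F(X_n)\big]-e^{-(\theta^2+i\theta)\sigma^2/2}\,\pi_1(F)\Big|\le\frac{C\rho}{\sqrt d}
$$
*whenever $\rho\le\rho_0$, $|\theta|\le\theta_0$ and $F$ is measurable with $|F|\le1$.*

**Corollary 5.2.** *Let Assumptions 3.1 hold and let $d\to\infty$.*

*(i) Suppose $\sigma^2\to\sigma_*^2<\infty$. The weights of $N$ independent runs, $N$ fixed, satisfy $(w^i/Z)_i\Rightarrow(e^{G_i})_i$, with $G_i$ i.i.d. $\mathcal N(-\sigma_*^2/2,\sigma_*^2)$. In particular, the effective sample size $(\sum_iw^i)^2/\sum_i(w^i)^2$ converges in law to $(\sum_ie^{G_i})^2/\sum_ie^{2G_i}$.*

*(ii) If $n\to\infty$ and $\rho\to\infty$, then $w/Z\to0$ in probability.*

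**Theorem 5.3.** *Let Assumptions 4.1 hold, and suppose that $nm/d^2\to\tau\in(0,\infty)$ and $m/d\to t\in[0,\infty)$. Then $\sigma^2\to\Sigma_t/\tau$. In particular, for $n=m=d$ the limiting variance of $\Lambda$ is $\Sigma_1>\Sigma_1^0$.*

**Theorem 5.4.** *On a general state space, suppose that $c_1d\le\psi''\le c_2d$ on $[\beta_0/2,1]$. There is $c=c(\beta_0,c_1,c_2)>0$ such that every SMC sampler satisfies*
$$
\mathbb E\sqrt{\hat Z/Z}\le\exp\Big(-\frac{c\,d^2}{N(T+d)}\Big), \tag{5.1}
$$
*and, if $T\le cd$,*
$$
\mathbb P\big(\hat Z\ge e^{-cd}Z\big)\le3Ne^{-cd}. \tag{5.2}
$$
*Consequently, $NT=o(d^2)$ implies $\hat Z/Z\to0$ in probability.*

By Lemma 3.3, Theorem 5.4 applies under Assumptions 3.1. Without resampling, (5.1) for one particle and a union bound give
$$
\mathbb P(\hat Z\ge Z/2)\le\sqrt2\,Ne^{-cd^2/(T+d)}.
$$
Thus a shortfall in $T$ must then be paid for with exponentially many particles.

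### 5.2. Formal Analysis of the Weights

This subsection and the next are heuristic and are not used in the proofs.

The chain forgets its past after about $1/\gamma$ temperatures. Over that period the target moves by about $\varepsilon$ in Hellinger distance, and $\varepsilon$ is small. So $\Lambda$ should be Gaussian with variance $\sigma^2$, and $\mathbb Ee^\Lambda=1$ then forces the mean $-\sigma^2/2$.

One cannot simply freeze the temperature over such a period. When $m=1$ and $n\asymp d^2$, freezing it for $d$ steps changes a number of accept/reject decisions of order one. We therefore compare solutions of Poisson equations instead of trajectories.

### 5.3. Formal Derivation of the Operator $A_\beta$

The acceptance probability depends on the state through the empirical averages of $U'^2$ and $U''$. These fluctuate by $d^{-1/2}$, which is negligible for one coordinate. However, the fluctuation changes the drift of all $d$ coordinates together. For a normalized sum $d^{-1/2}\sum_if(x_i)$ its effect is of order one. This produces the rank-one term in (4.1).

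## 6. Proof of Theorem 5.1

We first determine the order of $\sigma^2$. By (3.2), $s_\beta^2\le Cd/\gamma$. Let $\chi$ be the spectral measure of $g_\beta$ for $\tilde P_\beta$. Lemma 3.4(i), the Cauchy–Schwarz inequality and $1-\lambda^m\le m(1-\lambda)$ give
$$
s_\beta^2\ge\int\frac{\chi(d\lambda)}{1-\lambda^m}\ge\max\Big\{\|g_\beta\|^2,\frac{\|g_\beta\|^4}{m\langle g_\beta,(1-\tilde P_\beta)g_\beta\rangle}\Big\}\ge c\max\Big\{d,\frac{d^2}m\Big\}.
$$
Hence $\sigma^2\asymp\rho$.

From now on $\rho\le\rho_0$ and $|\theta|\le\theta_0$, and constants may depend on $\rho_0,\theta_0$. Since $\gamma\ge c_0/d$, (3.1) gives $\varepsilon^2\le C\gamma\le C$.

Let $\Omega_k=\{|D_k|\le\gamma/2\}$, and let $E_k$ be the event that $X_{j-1}\in\Omega_j$ for all $j\le k$. Define $u_k$ by
$$
\mathbb E\Big[e^{i\theta\sum_{j\le k}D_j(X_{j-1})}\mathbf 1_{E_k}F(X_k)\Big]=\langle Fe_k,u_k\rangle\qquad\text{for all bounded }F. \tag{6.1}
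$$
Reversibility and the identity $e_k=e^{D_k/2}e_{k-1}$ give
$$
u_0=e_0,\qquad u_k=S_kM_ku_{k-1},\qquad M_k=e^{(i\theta-1/2)D_k}\mathbf 1_{\Omega_k}. \tag{6.2}
$$
Write $u_k=a_ke_k+u_k^\perp$ with $a_k=\langle e_k,u_k\rangle$. By (6.1), $|a_k|\le1$. Introduce the corrected test function
$$
z_k=e_k+i\theta h\,y_k .
$$
The proof rests on two lemmata, established below.

**Lemma 6.1.** $\|u_k^\perp\|\le C\varepsilon$ *for all $k\le n$.*

**Lemma 6.2.** *We have $M_kS_kz_k=\lambda_kz_{k-1}+R_k$, where $\langle R_k,e_{k-1}\rangle=0$, $\|R_k\|\le C\gamma\varepsilon^2$ and*
$$
\lambda_k=1-\tfrac12(\theta^2+i\theta)h^2s_k^2+O(\gamma\varepsilon^3).
$$

*Proof of Theorem 5.1.* Let $b_k=\langle z_k,u_k\rangle$, so that $b_0=1$. Since $h\|y_k\|\le C\varepsilon$ and $y_k\perp e_k$, Lemma 6.1 gives $b_k=a_k+O(\varepsilon^2)$. By (6.2) and the two lemmata,
$$
b_k=\langle M_kS_kz_k,u_{k-1}\rangle=\lambda_kb_{k-1}+\langle R_k,u_{k-1}^\perp\rangle=e^{-(\theta^2+i\theta)h^2s_k^2/2}\,b_{k-1}+O(\gamma\varepsilon^3).
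$$
Here we used $h^2s_k^2\le C\gamma\varepsilon^2$. The exponential has modulus at most one, so the errors add up to $O(n\gamma\varepsilon^3)=O(\varepsilon)$. Using Lemma 6.1 once more,
$$
\mathbb E\big[e^{i\theta\Lambda}\mathbf 1_{E_n}F(X_n)\big]=a_n\pi_1(F)+O(\varepsilon)=e^{-(\theta^2+i\theta)\sigma^2/2}\pi_1(F)+O(\varepsilon).
$$
Taking $\theta=0$ and $F=1$ shows that $\mathbb P(E_n^c)=O(\varepsilon)$. We may therefore remove the indicator, and (3.1) completes the proof. □

### 6.1. Analysis of the Remainder

Recall that $h\sqrt d=\gamma\varepsilon$. Taylor's formula for $\psi$ and Lemma 3.3 give
$$
D_k=-h\big(V-\pi_{\beta_{k-1}}(V)\big)-\kappa_k,\qquad \kappa_k=\tfrac12h^2\|g_k\|^2+O(\gamma^3\varepsilon^3). \tag{6.3}
$$
Likewise $D_k=-h(V-\pi_{\beta_k}(V))+O(\gamma^2\varepsilon^2)$, where the last term is a constant. So $\|D_k\|_{L^p}\le C_p\gamma\varepsilon$ under both $\pi_{\beta_{k-1}}$ and $\pi_{\beta_k}$.

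Under either measure, for $|z|\le\theta_0+1$ and $j\in\{0,1,2\}$, we claim that
$$
\Big\|e^{zD_k}\mathbf 1_{\Omega_k}-\sum_{l=0}^j\frac{(zD_k)^l}{l!}\Big\|_{L^4}\le C(\gamma\varepsilon)^{j+1}. \tag{6.4}
$$
On $\Omega_k$ the difference is at most $C|D_k|^{j+1}$. Off $\Omega_k$ it is at most $C(|D_k|/\gamma)^9$, whose $L^4$ norm is at most $C\varepsilon^9\le C(\gamma\varepsilon)^3$. This proves (6.4).

*Proof of Lemma 6.1.* We have $M_ke_{k-1}=e^{(i\theta-1)D_k}\mathbf 1_{\Omega_k}e_k$. Thus (6.4) with $j=0$ gives $\|(1-\Pi_k)M_ke_{k-1}\|\le C\gamma\varepsilon$. Also $|M_k|\le e^{\gamma/4}$ and $\|S_k(1-\Pi_k)\|\le1-\gamma$. Therefore
$$
\|u_k^\perp\|\le(1-\gamma)e^{\gamma/4}\|u_{k-1}^\perp\|+C\gamma\varepsilon\le(1-\gamma/2)\|u_{k-1}^\perp\|+C\gamma\varepsilon .
$$
Since $u_0^\perp=0$, the lemma follows by induction. □

### 6.2. Analysis of the Corrector

We need to know that the corrector varies slowly. This is proved in Appendix B.

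**Lemma 6.3.** *If $\beta,\beta'\in[\beta_0,1]$ and $|\beta-\beta'|\le h$, then*
$$
\|g_\beta-g_{\beta'}\|\le C\gamma\varepsilon\sqrt d,\qquad \|y_\beta-y_{\beta'}\|\le C\varepsilon\sqrt d .
$$

*Proof of Lemma 6.2.* The operator $P_{\beta_k}^{mj}-\pi_{\beta_k}$ has norm at most $(1-\gamma)^j$ on $L^2(\pi_{\beta_k})$ and at most $2$ on $L^\infty$. By Riesz–Thorin interpolation its norm on $L^4$ is at most $\sqrt2(1-\gamma)^{j/2}$. Summing over $j$ and using Lemma 3.3,
$$
\|(y_k-g_k)/e_k\|_{L^4(\pi_{\beta_k})}\le C\sqrt d/\gamma. \tag{6.5}
$$
By (3.2),
$$
M_kS_kz_k=e^{i\theta D_k}\mathbf 1_{\Omega_k}e_{k-1}+i\theta h\,M_k(y_k-g_k). \tag{6.6}
$$

We first estimate (6.6) in norm. By (6.3) and (6.4) with $j=1$, the first term is $e_{k-1}+i\theta hg_{k-1}+O(\gamma^2\varepsilon^2)$. By Hölder's inequality, (6.5) and (6.4) with $j=0$, the second term is $i\theta h(y_k-g_k)+O(\gamma\varepsilon^2)$. Lemma 6.3 lets us replace $k$ by $k-1$ in it, at a further cost $O(\gamma\varepsilon^2)$. Hence
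$$
\|M_kS_kz_k-z_{k-1}\|\le C\gamma\varepsilon^2. \tag{6.7}
$$

Set $\lambda_k=\langle M_kS_kz_k,e_{k-1}\rangle$. As $\langle z_{k-1},e_{k-1}\rangle=1$, the resulting $R_k$ is orthogonal to $e_{k-1}$. By (6.7), both $|\lambda_k-1|$ and $\|R_k\|$ are $O(\gamma\varepsilon^2)$.

It remains to expand $\lambda_k$. By (6.3), (6.4) with $j=2$ and the bound on $\psi'''$, the first term of (6.6) contributes
$$
1-\tfrac12(\theta^2+i\theta)h^2\|g_k\|^2+O(\gamma^3\varepsilon^3).
$$
For the second term, (6.4) with $j=1$ shows that $M_ke_{k-1}$ equals $(i\theta-1)hg_k$ plus a multiple of $e_k$, up to $O(\gamma^2\varepsilon^2)$ in norm. Since $y_k-g_k\perp e_k$, its contribution is
$$
i\theta h\langle y_k-g_k,M_ke_{k-1}\rangle=-(\theta^2+i\theta)h^2\langle g_k,y_k-g_k\rangle+O(\gamma^2\varepsilon^3).
$$
Add the two contributions and use (3.2). □

### 6.3. Proof of Corollary 5.2

Part (i) follows from Theorem 5.1 and Lévy's continuity theorem.

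For (ii), pass to subsequences along which either $m\le d$ or $m>d$. In the first case $nm=o(d^2)$, and (5.1) applies with $N=1$.

In the second case $\gamma\ge c$ and $d/n\to\infty$. The computation leading to (6.2), with $1/2$ in place of $i\theta$ and no truncation, gives
$$
\mathbb E\sqrt{w/Z}=\langle e_n,S_n\cdots S_1e_0\rangle .
$$
For a unit vector $u$ put $u'=S_{k-1}u$. The spectral gaps and the identity $\|\Pi_{k-1}+\Pi_k\|=1+\langle e_{k-1},e_k\rangle$ yield
$$
\|S_ku'\|^2\le1-\gamma\big(\|(1-\Pi_{k-1})u'\|^2+\|(1-\Pi_k)u'\|^2\big)\le1-\gamma\big(1-\langle e_{k-1},e_k\rangle\big)\|S_ku'\|^2 .
$$
Since $\psi''\ge cd$, we have $\langle e_{k-1},e_k\rangle\le e^{-ch^2d}$. Thus $\|S_kS_{k-1}\|\le\exp(-c(1\wedge d/n^2))$. Grouping the factors in pairs gives $\mathbb E\sqrt{w/Z}\le\exp(-c(n\wedge d/n))\to0$. □

## 7. Proof of Theorem 5.3

Fix $\beta$. The map $J_df=d^{-1/2}\sum_if(x_i)$ is an isometry from $L_0^2(\mu_\beta)$ into $L_0^2(\pi_\beta)$. Let $\mathcal A_d=d(1-P_\beta)$. On $L_0^2(\pi_\beta)$ its spectrum lies in $[c_0,d]$.

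**Lemma 7.1.** *If $f\in C_c^\infty(\mathbb R)$ and $\bar f=f-\mu(f)$, then $\mathcal A_dJ_d\bar f-J_dA_\beta\bar f\to0$ in $L^2(\pi_\beta)$.*

*Proof of Theorem 5.3.* Let $\lambda>0$ and $F=(\lambda+A_\beta)\bar f$. By Lemma 7.1,
$$
(\lambda+\mathcal A_d)^{-1}J_dF-J_d(\lambda+A_\beta)^{-1}F=(\lambda+\mathcal A_d)^{-1}\big(J_dA_\beta\bar f-\mathcal A_dJ_d\bar f\big)\to0 .
$$
Such $F$ are dense, so the left side tends to zero for every $F\in L_0^2(\mu)$.

Take $F=\bar v$. Let $\chi_d$ be the spectral measure of $J_d\bar v$ for $\mathcal A_d$, and $\chi$ that of $\bar v$ for $A_\beta$. They have equal masses, and we have shown that their Stieltjes transforms converge. So $\chi_d\to\chi$ weakly.

Since $V-\pi_\beta(V)=\sqrt d\,J_d\bar v$,
$$
\frac{m\,s_\beta^2}{d^2}=\int\frac md\,\frac{1+(1-x/d)^m}{1-(1-x/d)^m}\,\chi_d(dx).
$$
The integrands are uniformly bounded on $[c_0,d]$ and converge locally uniformly to $f_t$. Hence $ms_\beta^2/d^2\to(\bar v,f_t(A_\beta)\bar v)$, boundedly in $\beta$.

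Finally, $\rho$ is bounded. So (3.2) and Lemma 6.3 give $|s_\beta^2-s_{\beta'}^2|\le C\varepsilon d$ for $|\beta-\beta'|\le h$. As $hd\le C$,
$$
\sigma^2=(1-\beta_0)\frac{d^2}{nm}\int_{\beta_0}^1\frac{m\,s_\beta^2}{d^2}\,d\beta+O(\varepsilon).
$$
Dominated convergence gives the limit. The last assertion follows from Corollary 5.2 and Lemma 4.2. □

### 7.1. Analysis of the Drift

*Proof of Lemma 7.1.* Write $[F]=d^{-1}\sum_iF(x_i)$, and let $\mathbb E_\xi$ denote expectation with $x$ fixed. Then
$$
-\mathcal A_dJ_d\bar f=\sqrt d\;\mathbb E_\xi[\alpha(Q)\Delta],
$$
where $Q=\sum_i\big(U(x_i)-U(x_i+\delta\xi_i)\big)$ and $\Delta=\sum_i\big(f(x_i+\delta\xi_i)-f(x_i)\big)$.

*Step 1: Gaussian replacement.* Write $Q=Q_0+Q_1$ and $\Delta=\Delta_0+\Delta_1$, with
$$
Q_0=-\delta\sum_iU'(x_i)\xi_i-\tfrac12\ell^2[U''],\qquad \Delta_0=\delta\sum_if'(x_i)\xi_i+\tfrac12\ell^2[f''].
$$
Expand to fourth order. The cubic terms are independent and centred, so
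$$
Q_1=-\tfrac12\delta^2\sum_iU''(x_i)(\xi_i^2-1)+O(1/d)
$$
in every $L^p$, uniformly in $x$. In particular $\|Q_1\|_{L^p}\le C_pd^{-1/2}$.

Let $\Gamma$ be the orthogonal projection onto the span of the vectors $(U'(x_i))_i$ and $(f'(x_i))_i$. For a symmetric matrix $K$,
$$
\mathbb E_\xi[\xi^TK\xi-\operatorname{Tr}K\mid\Gamma\xi]=(\Gamma\xi)^TK\,\Gamma\xi-\operatorname{Tr}(\Gamma K).
$$
Since $\Gamma$ has rank at most two, $\|\mathbb E_\xi[Q_1\mid\Gamma\xi]\|_{L^2}\le C/d$. The same two bounds hold for $\Delta_1$. Moreover $Q_0$ and $\Delta_0$ are functions of $\Gamma\xi$, and $\Delta_0$ has bounded moments.

With $\alpha'(s)=e^s\mathbf 1_{s<0}$, we decompose
$$
\alpha(Q)\Delta-\alpha(Q_0)\Delta_0=\alpha(Q_0)\Delta_1+\alpha'(Q_0)Q_1\Delta_0+\big(\alpha(Q)-\alpha(Q_0)\big)\Delta_1+\mathcal R\,\Delta_0,
$$
where $|\mathcal R|\le Q_1^2+2|Q_1|\mathbf 1_{\{|Q_0|\le|Q_1|\}}$. The first three terms have expectation $O(1/d)$. Thus
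$$
\sqrt d\,\big|\mathbb E_\xi[\alpha(Q)\Delta-\alpha(Q_0)\Delta_0]\big|\le Cd^{-1/2}+C\,\mathbb P_\xi(|Q_0|\le|Q_1|)^{1/2}.
$$
On the set $\{[U'^2]\ge I/2\}$, whose $\pi_\beta$-probability tends to one, $Q_0$ has a uniformly bounded density. There the last probability is at most $Cd^{-1/4}+\mathbb P_\xi(|Q_1|>d^{-1/4})\to0$. The left side is bounded, so it tends to zero in $L^2(\pi_\beta)$.

*Step 2: linearization.* Put $p=[U'^2]$ and $q=[U'']$, and define
$$
\mathcal D(p,q)=\mathbb E_\xi\alpha'(Q_0),\qquad H(p,q)=\mathbb E_\xi\alpha(Q_0)-2\mathcal D(p,q).
$$
Both are bounded. Gaussian integration by parts gives
$$
\sqrt d\;\mathbb E_\xi[\alpha(Q_0)\Delta_0]=\ell^2\,\mathcal D(p,q)\,J_d\mathcal Lf+\tfrac12\ell^2[f'']\,\sqrt d\,H(p,q). \tag{7.1}
$$
With $\eta=\ell^2(p-q)/2$ and $\varsigma=\ell\sqrt p$, we have $Q_0\sim\mathcal N(\eta-\varsigma^2/2,\varsigma^2)$. For $p>0$ the Gaussian integrals are, as in [11, 12],
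$$
\mathcal D=e^\eta\,\Phi\Big(-\frac\eta\varsigma-\frac\varsigma2\Big),\qquad H=\Phi\Big(\frac\eta\varsigma-\frac\varsigma2\Big)-\mathcal D .
$$
So $H$ vanishes when $p=q$. At $p=q=I$ we have $\mathcal D=\Phi(-a)$ and $\partial_\eta H=\varphi(a)/a-\Phi(-a)=\omega/a^2$. Since $H$ is bounded, and smooth near $(I,I)$,
$$
\Big|H(p,q)-\frac{2\omega}I(p-q)\Big|\le C\big((p-I)^2+(q-I)^2\big).
$$
Under $\pi_\beta$ the right side is $O(1/d)$ in $L^2$, because $p$ and $q$ are averages of i.i.d. variables with all moments finite.

Now $\sqrt d(p-q)=J_d\vartheta$, and $[f'']\to\mu(f'')=(f,\vartheta)$ boundedly in probability. The variables $J_d\vartheta$ and $J_d\mathcal Lf$ have bounded fourth moments. Therefore (7.1) equals
$$
\ell^2\Phi(-a)J_d\mathcal Lf+\frac{\ell^2\omega}I(f,\vartheta)J_d\vartheta=-J_dA_\beta\bar f,
$$
up to an error that tends to zero in $L^2(\pi_\beta)$. □

## 8. Proof of Theorem 5.4

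### 8.1. Proof of (5.1)

Let $0<\eta\le\min(\beta_0/2,1-\beta_0)$. We compare the sampler with a heated version, whose law is $\mathbb P_\eta$. In this version the initial particles are drawn from $\pi_{\beta_0-\eta}$, and each move is accepted at inverse temperature $\beta-\eta$. The proposals, the reweighting factors and the selection rules are unchanged.

Induction along the list of instructions shows that, for $F\ge0$,
$$
\mathbb E_\eta\sum_iW^iF(X^i)=e^{-\psi(\beta_0-\eta)}\int Fe^{-(\beta-\eta)V}d\nu .
$$
Therefore
$$
\mathbb E_\eta[\hat Z/Z]=\exp\Big(-\int_0^\eta\big(\psi'(1-s)-\psi'(\beta_0-s)\big)ds\Big)\le e^{-c_1(1-\beta_0)\eta d}. \tag{8.1}
$$

Record the initial points, proposals, accept/reject decisions and selection outcomes. Under both laws $\hat Z$ is the same function of this record. Only the initial points and the decisions contribute to the likelihood ratio $\mathscr L=d\mathbb P/d\mathbb P_\eta$.

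Each initial point contributes a factor with second moment
$$
e^{\psi(\beta_0+\eta)+\psi(\beta_0-\eta)-2\psi(\beta_0)}\le e^{c_2d\eta^2}.
$$
A proposal that does not raise the energy is accepted under both laws. One that raises it by $\Delta>0$ is accepted with probabilities $p=e^{-\beta\Delta}$ and $p_\eta=e^{-(\beta-\eta)\Delta}$, and $|p-p_\eta|\le\eta\Delta p_\eta$. The conditional second moment of its factor is
$$
1+\frac{(p-p_\eta)^2}{p_\eta(1-p_\eta)}\le1+\frac{\eta^2\Delta^2}{e^{(\beta-\eta)\Delta}-1}\le1+\frac{8\eta^2}{\beta_0^2}.
$$
There are $NT$ decisions, so $\mathbb E_\eta\mathscr L^2\le e^{CN(T+d)\eta^2}$. By Cauchy–Schwarz and (8.1),
$$
\Big(\mathbb E\sqrt{\hat Z/Z}\Big)^2\le\mathbb E_\eta\mathscr L^2\;\mathbb E_\eta[\hat Z/Z]\le\exp\big(CN(T+d)\eta^2-c_1(1-\beta_0)\eta d\big).
$$
Choose $\eta=c'd/(N(T+d))\le c'$, with $c'$ a small constant. This proves (5.1). □

### 8.2. Proof of (5.2)

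Let $\kappa=c_1(1-\beta_0)/3$, so that $\pi_{\beta_0}(V)-\pi_1(V)\ge3\kappa d$. Put $\mathcal G=\{V>\pi_{\beta_0}(V)-\kappa d\}$. Since $\psi''\le c_2d$, Chernoff's bound gives, for some $c''>0$,
$$
\pi_{\beta_0}(\mathcal G^c)\le e^{-c''d},\qquad \pi_1\big(V\ge\pi_1(V)+\kappa d\big)\le e^{-c''d}. \tag{8.2}
$$
Let $\hat Z_{\mathcal G}$ be the total final weight of the particles whose initial ancestor lies in $\mathcal G$. Then $\hat Z=\hat Z_{\mathcal G}$ except with probability $Ne^{-c''d}$.

Label each particle with the position of its initial ancestor. Selection preserves the expected weighted empirical measure of the labelled particles, and the other instructions act on it linearly. Thus $\mathbb E\hat Z_{\mathcal G}$ is the same as for one particle without selection. Applying detailed balance at each of the $T$ moves, we obtain
$$
\mathbb E\hat Z_{\mathcal G}=Z\,\mathbb Q(Y_T\in\mathcal G),
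$$
where under $\mathbb Q$ the chain $Y$ starts from $\pi_1$ and uses the $T$ kernels in reverse order.

The acceptance rule implies $\mathbb E_{\mathbb Q}[e^{\beta_0(V(Y_{j+1})-V(Y_j))}\mid Y_j]\le2$. If $Y_T\in\mathcal G$, then either $V(Y_0)\ge\pi_1(V)+\kappa d$ or $V(Y_T)-V(Y_0)\ge\kappa d$. So by (8.2),
$$
\mathbb Q(Y_T\in\mathcal G)\le e^{-c''d}+2^Te^{-\beta_0\kappa d}\le2e^{-2cd}
$$
for $T\le cd$ and $c$ small enough. Markov's inequality now gives (5.2).

Finally, suppose $NT=o(d^2)$. When $T>cd$, the bound (5.1) tends to zero. When $T\le cd$, the bound (5.2) tends to zero, because $N=o(d^2)$. □

## Appendix A

*Proof of Lemma 3.3.* Norms and expectations refer to $\pi_\beta$. The Poincaré inequality implies exponential moments [3, Section 4.4], which justifies the integrations by parts below.

For a centred $f$ and $p\ge4$, apply the Poincaré inequality to $|f|^{p/2}$ and use Hölder's inequality. This gives
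$$
\|f\|_p^2\le\|f\|_{p/2}^2+C_P(p/2)^2\|\nabla f\|_p^2 .
$$
By induction, $\|f\|_p\le C_p\|\nabla f\|_p$ for $p=2,4,8,\dots$

Now $\mathbb E|\nabla V|^2=\beta^{-1}\mathbb E\operatorname{Tr}\nabla^2V\le Cd$, and $|\nabla V|$ is $L$-Lipschitz. Applying the last inequality first to $|\nabla V|$ and then to $V$, after centring, gives the moment bounds.

For the lower bound on the variance, let $Y(x)=x-\mathbb Ex$ and $F=\beta Y\cdot\nabla V-d$. Integration by parts gives $\mathbb E[fF]=\mathbb E[Y\cdot\nabla f]$. Taking $f=1$, $V$ and $F$ in turn,
$$
\mathbb EF=0,\qquad \operatorname{Cov}(V,F)=d/\beta,\qquad \mathbb EF^2=d+\beta\,\mathbb E[Y^T\nabla^2V\,Y]\le(1+LC_P)d .
$$
By Cauchy–Schwarz, $\operatorname{Var}V\ge d/(1+LC_P)$. □

*Proof of Lemma 3.4.* Let $q(x,x')$ be the proposal density and $\pi=\pi_\beta$. For real $u=fe_\beta$,
$$
\langle u,(1-\tilde P_\beta)u\rangle=\mathcal E(f):=\frac12\iint\big(\pi(x)\wedge\pi(x')\big)\big(f(x)-f(x')\big)^2q\,dx\,dx'. \tag{A.1}
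$$

(ii) Put $k_\beta(x,x')=\exp(-\beta(V(x')-V(x))_+/2)$, and define $B_\beta$, with values in $L^2(q\,dx\,dx')$, by
$$
B_\beta u(x,x')=2^{-1/2}\big(k_\beta(x,x')u(x)-k_\beta(x',x)u(x')\big).
$$
Then (A.1) equals $\|B_\beta u\|^2$. The Lipschitz bound follows from $|\partial_\beta k_\beta|\le\sup_{s\ge0}\frac s2e^{-\beta_0s/2}$.

(iii) By symmetry, we may restrict (A.1) to $V(x')>V(x)$ and drop the factor $1/2$. So $\mathcal E(V)\le\sup_{s\ge0}s^2e^{-\beta_0s}$.

(i) Positivity is shown in [4]: $q$ is a positive definite kernel, and so is $\pi(x)\wedge\pi(x')=\int_0^\infty\mathbf 1_{\pi(x)>s}\mathbf 1_{\pi(x')>s}\,ds$, while rejections contribute a nonnegative term.

For the gap we smooth $f$ along moves that are likely to be accepted. Write $\xi=(x'-x)/\delta$ and $p(x)=\delta\beta\nabla V(x)$, and let $\operatorname{cl}(s)=(s\vee0)\wedge1$. Define
$$
\mathsf a(x,x')=\operatorname{cl}\Big(\frac{1-p(x)\cdot\xi}{\sqrt{1+|p(x)|^2}}\Big)\operatorname{cl}\Big(5-\frac{|\xi|}{\sqrt d}\Big).
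$$
This weight has three properties.

- It vanishes outside $\mathcal S_x=\{x':p(x)\cdot\xi\le1,\ |\xi|\le5\sqrt d\}$. On $\mathcal S_x$ we have $\beta(V(x')-V(x))\le1+25L\ell^2/2$, so the acceptance probability is at least $c$.
- Its mass $\mathsf z(x)=\int\mathsf a\,q\,dx'$ is at least $\Phi(-1)-1/16>0$. Indeed, the first factor equals one when $-p\cdot\xi\ge|p|$, and the second when $|\xi|\le4\sqrt d$.
- The unit vector $(1,-p)/\sqrt{1+|p|^2}$ is $\delta L$-Lipschitz in $x$. Hence $|\nabla_x\mathsf a|\le C\delta^{-1}\mathbf 1_{\mathcal S_x}$ almost everywhere.

For bounded $f$, set
$$
\hat f(x)=\frac1{\mathsf z(x)}\int f(x')\,\mathsf a\,q\,dx',\qquad \mathcal J(x)=\int_{\mathcal S_x}\big(f(x')-f(x)\big)^2q\,dx' .
$$
The first two properties give $\pi(\mathcal J)\le C\mathcal E(f)$ and $|\hat f-f|^2\le C\mathcal J$. For a unit vector $\mathsf u$,
$$
\partial_{\mathsf u}\hat f(x)=\frac1{\mathsf z(x)}\int\big(f(x')-\hat f(x)\big)\Big(\frac{\mathsf a\,\xi\cdot\mathsf u}\delta+\partial_{\mathsf u}\mathsf a\Big)q\,dx' .
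$$
By Cauchy–Schwarz and the third property, $|\nabla\hat f|^2\le C\delta^{-2}\mathcal J$. Therefore
$$
\operatorname{Var}_\pi f\le2\pi\big((f-\hat f)^2\big)+2C_P\,\pi(|\nabla\hat f|^2)\le Cd\,\mathcal E(f).
$$
Bounded functions are dense in $L^2(\pi)$, which completes the proof. □

## Appendix B

*Proof of Lemma 6.3.* Primes refer to $\beta'$, and all vectors are real. We have
$$
\partial_\beta e_\beta=\tfrac12g_\beta,\qquad \partial_\beta g_\beta=\Big(\tfrac12(V-\pi_\beta(V))^2-\psi''(\beta)\Big)e_\beta .
$$
By Lemma 3.3, $\|e-e'\|\le C\gamma\varepsilon$ and $\|g-g'\|\le Chd=C\gamma\varepsilon\sqrt d$.

Let $G=(1-S+\Pi)^{-1}$. Then $y=Gg$, $Ge=e$ and $\|G\|\le1/\gamma$. It suffices to prove that $\|G-G'\|\le C\varepsilon$. We use
$$
G-G'=G(S-S')G'-G(\Pi-\Pi')G' .
$$

For the second term, write $\Pi-\Pi'=(e-e')\otimes e+e'\otimes(e-e')$. The vectors $G(e-e')$ and $G'(e-e')$ have norm $O(\varepsilon)$, so $G'e$ and $Ge'$ have norm $O(1)$. Hence $\|G(\Pi-\Pi')G'\|\le C\varepsilon$.

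For the first term, Lemma 3.4(ii) gives
$$
\tilde P-\tilde P'=B^*(B'-B)+(B'-B)^*B' .
$$
Inserting this in $S-S'=\sum_{j<m}\tilde P^j(\tilde P-\tilde P')\tilde P'^{\,m-1-j}$, we obtain
$$
|\langle u,(S-S')u'\rangle|\le Ch\sum_{j<m}\Big(\|B\tilde P^ju\|\,\|u'\|+\|u\|\,\|B'\tilde P'^{\,j}u'\|\Big). \tag{B.1}
$$
On the spectrum of $\tilde P$ we have $(1-\lambda)\lambda^{2j}\le r^j(1-\lambda)\lambda^j$. By Cauchy–Schwarz,
$$
\sum_{j<m}\|B\tilde P^ju\|\le\Big(\sum_{j<m}r^j\Big)^{1/2}\Big(\sum_{j<m}\langle u,(1-\tilde P)\tilde P^ju\rangle\Big)^{1/2}=\Big(\frac{\gamma d}{c_0}\Big)^{1/2}\langle u,(1-S)u\rangle^{1/2}.
$$
Take $u=Gf$ and $u'=G'f'$ with $\|f\|=\|f'\|=1$. Then $\|u\|\le1/\gamma$ and $\langle u,(1-S)u\rangle\le\langle Gf,f\rangle\le1/\gamma$, and the same bounds hold for $u'$. So (B.1) is at most $Ch\sqrt d/\gamma=C\varepsilon$, as required. □
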